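\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\B}{\mathcal B}
\newcommand{\Ul}{\mathbf U_q(\mathbf L\g)}
\newcommand{\Uq}{\mathbf U_q(\g)}
\newcommand{\qch}{\widetilde{\chi_{q,t}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title[Tableaux and cell decompositions in type $E_n$]
{Tableaux for $t$--analogs of $q$--characters and cell decompositions
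of quiver varieties of type $E_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the $t$--analog of the $q$--character of every standard module of
type $ADE$ as a sum over tableaux. One rule defines the columns in all types,
and in type $E_8$ a column has at most five letters. Outside $E_8$ the tableaux
form the crystal of the module and label the cells of an affine paving. All
quiver varieties of finite type are shown to have affine pavings, except possibly
those of type $E_8$ framed at the trivalent vertex. A parallel rule paves
$\operatorname{Hilb}(\C^2)^\Gamma$ for the binary tetrahedral and octahedral groups.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$ of type $ADE$ and a number $q\in\C^*$ of
infinite order. The Grothendieck group of finite dimensional modules over the
quantum loop algebra $\Ul$ has two bases indexed by Drinfeld polynomials, given by
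the simple modules $L(P)$ and the standard modules $M(P)$. Nakajima \cite{N1,N2}
proved that the transition matrix, and with it the character of every $L(P)$, is
determined by the $t$--analogs of $q$--characters $\qch(M(P))$. These are
generating functions of Betti numbers of graded quiver varieties.

In types $A_n$ and $D_n$ he wrote $\qch(M(P))$ as a sum over tableaux \cite{N3},
refining formulas of Kuniba--Suzuki \cite{KS}. In type $E_n$ the general methods
known to us are recursive. One is the $t$--analog of the Frenkel--Mukhin algorithm
\cite{FM}, which was run in \cite{N4} and needed a supercomputer for $E_8$. Another
uses cluster mutations \cite{HL,Bi}. The paper \cite{N3} also raises the question
how the coefficients of $q$--characters are related to the crystal bases of
$l$--fundamental modules \cite{K}. Monomial realizations of those crystals were
studied in \cite{HN}.

Here we give a tableaux sum expression in all types $ADE$
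(Theorem~\ref{thm:main}). A \emph{letter} is a graded submodule of a small injective
module $J$ over the preprojective algebra. A \emph{column} is a sequence of letters
with
\[
   \xi_j(K_{j+1})\not\subset K_j ,
\]
where the $\xi_j$ are given endomorphisms of $J$, most often the identity. There are
$27$ letters for $E_6$ and $56$ for $E_7$. For $E_8$ the letters form $247$ points and
one projective line, and the largest $l$--fundamental module is described by the
sequences $K_1\not\supset K_2\not\supset K_3\not\supset K_4\not\supset K_5$.

There are three further results. First, for $\g\ne E_8$ the tableaux form the
crystal of $M(P)$ as a $\Uq$-module, so that each coefficient of the $q$--character
counts elements of this crystal (Theorem~\ref{thm:crystal}). Second, graded and
ordinary quiver varieties of finite type have affine pavings, with one possible
exception (Theorem~\ref{thm:paving}). Third, the $\Gamma$-fixed loci in the Hilbert
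schemes of $\C^2$ have explicit affine pavings for $\Gamma$ of type $E_6$, $E_7$
(Theorem~\ref{thm:affine}). In type $A$ this goes back to Ellingsrud--Str\o mme
\cite{ES}. Type $D$ is due to Gyenge--N\'emethi--Szendr\H oi \cite{GNS}, and our
argument gives a short new proof of the existence of a paving there.

Type $E_8$ is less complete. The character formula is explicit for every standard
module, but some of its terms contain factors such as $t^2-1$, and we have no crystal
structure on the tableaux. We do not prove the existence of pavings when the
trivalent vertex is framed, nor for the binary icosahedral group.

The proof of the formula realizes the quiver variety of an $l$--fundamental module as
a fiber of the quiver variety of a product of letters. This fiber meets each
attracting set of a $\C^*$-action in the solutions of linear equations. That
mechanism is borrowed from the work of De Concini--Lusztig--Procesi on Springer fibers
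\cite{DLP}; see \cite{CEFR} for related arguments on quiver Grassmannians. The shapes
of our columns are instances of Dorey's rule \cite{CP}, and the condition on adjacent
letters resembles the normal ordering of $q$-wedges in \cite{KMPY}.

Vertices are numbered as in Bourbaki. Thus $E_n$ is the chain $1,3,4,\dots,n$ with $2$
attached to $4$. We write $i\sim j$ for adjacent vertices, $I$ for the set of
vertices and $h$ for the Coxeter number.

\section{$t$--analogs of $q$--characters}

We abbreviate $Y_{i,q^p}$ to $Y_{i,p}$ and put
$A_{i,p}=Y_{i,p-1}Y_{i,p+1}\prod_{j\sim i}Y_{j,p}^{-1}$. Let $V$, $W$ be finite
dimensional $I\times\Z$-graded vector spaces of graded dimensions $v$, $w$. Set
\[
   m_w=\prod Y_{i,p}^{w_{i,p}},\qquad A^{-v}=\prod A_{i,p}^{-v_{i,p}} .
\]
Consider triples $(B,\alpha,\beta)$ of linear maps
\begin{gather*}
 B\colon V(i,p)\to V(j,p-1)\quad(i\sim j),\\
 \alpha\colon W(i,p)\to V(i,p-1),\qquad \beta\colon V(i,p)\to W(i,p-1)
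\end{gather*}
with $\mu=\varepsilon BB+\alpha\beta=0$. Here $\varepsilon BB=0$ is the defining
relation of the preprojective algebra $\Pi$. A triple is \emph{stable} if
$\ker\beta$ contains no nonzero $B$-invariant graded subspace. It is \emph{costable}
if the image of $\alpha$ generates $V$.

The graded quiver variety $\M(v,w)$ is the moduli space of stable triples. It is
smooth. Its tangent space is the middle cohomology of the complex formed by the
infinitesimal action of the automorphism group of $V$, which is injective, and by
$d\mu$, which is surjective. There is a projective morphism
$\pi\colon\M(v,w)\to\M_0(w)$, where $\M_0(w)$ is the union over $v$ of the affine
quotients. Put $\La(v,w)=\pi^{-1}(0)$. If the Drinfeld polynomial $P$ corresponds to
the monomial $m_P=m_w$, then by definition
\[
   \qch(M(P))=\sum_v P_t(\La(v,w))\,m_wA^{-v},
\]
where $P_t$ is the Poincar\'e polynomial.

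For $m^s=m_{w^s}A^{-v^s}$ $(s=1,2)$ put
\begin{equation}\label{eq:d}
  d(m^1,m_{w^1};m^2,m_{w^2})
  =\sum_{i,p}\bigl(v^1_{i,p+1}\,u_{i,p}(m^2)+w^1_{i,p+1}\,v^2_{i,p}\bigr),
\end{equation}
where $u_{i,p}(m)$ is the exponent of $Y_{i,p}$ in $m$. The same definitions are used
on every coset of $q^\Z$ in $\C^*$, and $d$ is summed over the cosets. We need the
following known facts.

\begin{Theorem}\label{thm:known}
\textup{(1)} \cite[1.3]{Lu} The ring $\C[\M_0(w)]$ is generated by the matrix entries
of the maps $\beta B_\gamma\alpha$, where $B_\gamma$ is the product of the $B$'s along
a path $\gamma$.

\textup{(2)} \cite[\S3.3, \S14.3]{N1}, \cite{KQ} The locus of costable points of
$\M(v^0,w)$ is mapped isomorphically by $\pi$ onto a subset $\M_0^\reg(v^0,w)$ of
$\M_0(w)$. It is nonempty if and only if $\M(v^0,w)\neq\emptyset$ and
$m_wA^{-v^0}=m_{w'}$ for some $w'\geq0$. For $x\in\M_0^\reg(v^0,w)$ we have
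\[
   \pi^{-1}(x)\cap\M(v,w)\cong\La(v-v^0,w').
\]

\textup{(3)} \cite{N2}, \cite[\S2]{N3} Suppose that $a/b\notin\{q^n\mid n\ge2\}$
whenever $Y_{i,a}$ occurs in $m_{P^1}$ and $Y_{j,b}$ occurs in $m_{P^2}$
$(a,b\in\C^*)$. If $\qch(M(P^s))=\sum a_{m^s}(t)\,m^s$, then
\[
 \qch(M(P^1P^2))=\sum_{m^1,m^2}
 t^{2d(m^1,m_{P^1};m^2,m_{P^2})}a_{m^1}(t)a_{m^2}(t)\,m^1m^2 .
\]
\end{Theorem}

Traces of cycles are not needed in (1), since $B$ lowers the degree.

\section{A tableaux sum expression}

\subsection{Letters}
A $\Pi$-module will be a finite dimensional graded module
$K=\bigoplus K(i,p)$ on which arrows lower $p$ by one. For $e\in I$ let $J_e$ be the
injective hull of the simple module at $(e,0)$. The space $J_e(i,p)$ is dual to the
span in $\Pi$ of the paths of length $p$ from $i$ to $e$. It vanishes unless
$0\le p\le h-2$. In this range its dimension $n_{i,p}$ is given by
\begin{equation}\label{eq:knit}
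   n_{i,-1}=0,\qquad n_{i,0}=\delta_{ie},\qquad
   n_{i,p+1}=\sum_{j\sim i}n_{j,p}-n_{i,p-1}.
\end{equation}
Composition with the projection $\beta\colon J_e\to J_e(e,0)=\C$ gives a bijection
\begin{equation}\label{eq:inj}
  \{\text{homomorphisms $K\to J_e$ lowering degrees by $r$}\}
  \xrightarrow{\ \sim\ }K(e,r)^* .
\end{equation}

We fix $e$, write $J=J_e$, and call a submodule $K\subset J$ a \emph{letter}. Its
monomial at position $p\in\Z$ is
\[
   m(K,p)=Y_{e,p}\prod_{i,r}A_{i,\,p+r+1}^{-\dim K(i,r)} .
\]
Suppose $m_w=Y_{e,p}$. A stable $V$ then lives in degrees $>p$, so $\alpha=0$, and
\eqref{eq:inj} embeds $V$ in a shift of $J$. Thus $\M(v,w)=\La(v,w)$ is the smooth
projective variety of letters $K$ with $m(K,p)=m_wA^{-v}$ (cf.\ \cite{Lu}).

\subsection{Columns}
To each $N\in I$ we attach a vertex $e$, positions $p_1>\dots>p_k$, and an integer
$c$:
\[
\begin{array}{c|c|c|c|c}
 \g & N & e & (p_1,\dots,p_k) & c\\ \hline
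 A_n & 1\le N\le n & 1 & (2N-2,\dots,4,2,0) & N-1\\
 D_n & 1\le N\le n-2 & 1 & (2N-2,\dots,4,2,0) & N-1\\
 D_n & n-1,\ n & N & (0) & 0\\
 E_n & 4\le N\le n & n & (2n-2N,\dots,4,2,0) & n-N\\
 E_n & 1 & n & (2n-4,0) & n-2\\
 E_n & 2 & n & (2n-2,2,0) & n-3\\
 E_n & 3 & n & (2n,4,2,0) & n-3
\end{array}
\]
Leave aside the spin rows, where $k=1$. By \eqref{eq:knit} the space $J(e,r)$ is one
dimensional for the following $r$ and zero otherwise:
\[
 A_n\colon 0;\quad D_n\colon 0,\,2n-4;\quad E_6\colon 0,6;\quad
 E_7\colon 0,8,16;\quad E_8\colon 0,10,18,28 .
\]
Comparing with the table we find
\begin{equation}\label{eq:chain}
   \dim J(e,\,p_j-p_{j'}-2)=\delta_{j+1,j'}\qquad(j<j').
\end{equation}
By \eqref{eq:inj} there is, up to a scalar, a unique nonzero endomorphism $\xi_j$ of
$J$ lowering degrees by $r_j=p_j-p_{j+1}-2$. It is the identity if $r_j=0$.

\begin{Definition}\label{def:column}
(1) A \emph{column} for $N$ is a sequence of letters $(K_1,\dots,K_k)$ with
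\[
   \xi_j(K_{j+1})\not\subset K_j\qquad(1\le j<k).
\]
The sequence $T$ of graded dimensions of the $K_j$ is called a \emph{column tableau}.
Let $\B_N$ be the finite set of column tableaux for $N$.

(2) For $T\in\B_N$ let $Z_T$ be the variety of columns with dimensions $T$. Let
$z_T(t)$ be its virtual Poincar\'e polynomial, normalized to be $t^2$ for the affine
line.

(3) Writing $m_j=m(K_j,p_j)$, we set
\[
  m_T=m_1\cdots m_k,\qquad
  l(T)=\sum_{j<j'}d(m_j,Y_{e,p_j};m_{j'},Y_{e,p_{j'}})-(k-1).
\]
\end{Definition}

We shall see that $Z_T$ is a point unless $\g=E_8$. For $E_8$ the polynomial $z_T$ is
computed in \S\ref{sec:E8}.

Let $W=W_1\oplus\dots\oplus W_k$, where $W_j$ is a line in degree $(e,p_j)$. Choose a
path $\gamma_j$ of length $r_j$ from $e$ to $e$ that is nonzero in $\Pi$. Let $f_j$ be
the component of $\beta B_{\gamma_j}\alpha$ in $\Hom(W_j,W_{j+1})=\C$.

\begin{Lemma}\label{lem:base}
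\textup{(1)} The functions $f_1,\dots,f_{k-1}$ generate $\C[\M_0(w)]$.

\textup{(2)} There are $v^0$ with $m_wA^{-v^0}=Y_{N,c}$ and a point
$x\in\M_0^\reg(v^0,w)$. It satisfies $f_j(x)\ne0$ for all $j$.
\end{Lemma}

\begin{proof}
(1) Let $\gamma$ be a linear combination of paths of equal length that vanishes in
$\Pi$. The equation $\varepsilon BB=-\alpha\beta$ turns $\beta B_\gamma\alpha$ into a
linear combination of products $(\beta B_{\gamma'}\alpha)(\beta B_{\gamma''}\alpha)$
with shorter paths. A component from $W_j$ to $W_{j'}$ involves paths from $e$ to $e$
of length $p_j-p_{j'}-2$. By \eqref{eq:chain} such a path is zero in $\Pi$, or else
$j'=j+1$ and it is a multiple of $\gamma_j$ in $\Pi$. The claim follows from
Theorem~\ref{thm:known}(1) by induction on the length.

(2) We first exhibit letters with $m_1\cdots m_k=Y_{N,c}$. Take $K_1=0$, and let
$\langle i,r\rangle$ be the submodule generated by $J(i,r)$. In types $A$, $D$ take
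$K_{i+1}=\langle i,i-1\rangle$, whose monomial at position $0$ is
$Y_{i,i+1}^{-1}Y_{i+1,i}$. In type $E_n$ the monomials at position $0$ of the letters
we need are as follows (the module $J$ is displayed in \S\ref{sec:E67}):
\begin{align*}
 \langle i,n-i\rangle&\colon\ Y_{i,n-i+2}^{-1}Y_{i-1,n-i+1}\quad(i\ge5),&
 \langle n,2n-6\rangle&\colon\ Y_{n,2n-4}^{-1}Y_{1,n-2},\\
 \langle 1,n-2\rangle&\colon\ Y_{1,n}^{-1}Y_{2,n-3},&
 \langle 2,n-3\rangle&\colon\ Y_{2,n-1}^{-1}Y_{3,n-3}.
\end{align*}
For $N\ge4$ let $K_2,K_3,\dots$ be $\langle n,0\rangle,\langle n-1,1\rangle,\dots$.
For $N\le3$ let them be the first $N$ of $\langle n,2n-6\rangle$,
$\langle1,n-2\rangle$, $\langle2,n-3\rangle$. In each case the product telescopes to
$Y_{N,c}$. The direct sum of these letters is a point of some $\M(v^0,w)$, so $x$
exists by Theorem~\ref{thm:known}(2).

Suppose $f_j(x)=0$. By (1), $x$ is fixed by the group $\C^*$ scaling
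$W_1\oplus\dots\oplus W_j$. The stable and costable triple over $x$ is then a direct
sum of two stable and costable triples, framed by $W_1\oplus\dots\oplus W_j$ and by
$W_{j+1}\oplus\dots\oplus W_k$. Their monomials have nonnegative exponents and product
$Y_{N,c}$, so one of them is $1$.

Let $\zeta=\exp(\pi\sqrt{-1}/h)$, and let $(\omega_i)$ be the positive eigenvector of
the adjacency matrix, with eigenvalue $\zeta+\zeta^{-1}$. The homomorphism
$Y_{i,p}\mapsto\omega_i\zeta^p$ from monomials to the additive group $\C$ kills every
$A_{i,p}$. Hence the sum of $\zeta^{p_s}$ over $s\le j$ or over $s>j$ vanishes. But
each of these sums either is a geometric progression with ratio $\zeta^2$ and fewer
than $h$ terms, or has its exponents in an interval of length $<h$. In neither case
can it vanish.
\end{proof}

Let $s\in\C^*$ act on $W_j$ by $s^j$. The fixed points in $\bigsqcup_v\M(v,w)$ are the
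direct sums $K_1\oplus\dots\oplus K_k$ of arbitrary letters, with $K_j$ shifted to
position $p_j$. The tangent space at such a point is $\bigoplus_{j,j'}\Theta_{jj'}$.
Here $\Theta_{jj'}$ has weight $j'-j$ and is the middle cohomology of
\begin{equation}\label{eq:tangent}
\begin{split}
 L^0(K_j,K_{j'})\hookrightarrow
 E(K_j,K_{j'})\oplus L^{1}(W_j,K_{j'})&\oplus L^{1}(K_j,W_{j'})\\
 &\overset{d\mu}{\twoheadrightarrow}L^{2}(K_j,K_{j'}).
\end{split}
\end{equation}
The space $L^s$ consists of linear maps that preserve the vertex and lower the degree
by $s$, and $E$ consists of maps of the same form as $B$. Counting dimensions and
comparing with \eqref{eq:d} gives
\begin{equation}\label{eq:dim}
   \dim\Theta_{jj'}=d(m_j,Y_{e,p_j};m_{j'},Y_{e,p_{j'}}).
\end{equation}

\begin{Lemma}\label{lem:df}
At the fixed point $K_1\oplus\dots\oplus K_k$ the differential $df_j$ vanishes on all
summands other than $\Theta_{j,j+1}$. It is nonzero if and only if
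$\xi_j(K_{j+1})\not\subset K_j$.
\end{Lemma}

\begin{proof}
Since $\alpha=0$ at the fixed point, $df_j=\beta B_{\gamma_j}\dot\alpha$, where
$\dot\alpha$ is the component of the tangent vector in $L^1(W_j,K_{j+1})$. This proves
the first claim. For $j'=j+1$ in \eqref{eq:tangent} we have
\[
   d\mu(\dot B,\dot\alpha,\dot\beta)
   =\varepsilon B\dot B+\varepsilon\dot BB+\dot\alpha\beta .
\]
The form $df_j$ vanishes on $\ker d\mu$ if and only if it equals
$\operatorname{tr}(g\,d\mu)$ for a linear map $g\colon K_{j+1}\to K_j$ that preserves
vertices and raises degrees by $2$. In the unshifted gradings of the two letters, $g$
lowers degrees by $r_j$.

Comparing the terms in $\dot B$, this equality says that $g$ commutes with $B$.
Comparing the terms in $\dot\alpha$, it says that $\beta g=\beta B_{\gamma_j}$ on
$K_{j+1}(e,r_j)$. Scale $\xi_j$ so that $\beta\xi_j=\beta B_{\gamma_j}$ on $J(e,r_j)$.
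By \eqref{eq:inj} the only map $K_{j+1}\to J$ with these two properties is the
restriction of $\xi_j$. So $g$ exists if and only if $\xi_j(K_{j+1})\subset K_j$.
\end{proof}

\begin{Proposition}\label{prop:fund}
Let $m_{w'}=Y_{N,c}$. The variety $\La(v,w')$ is partitioned into locally closed
subsets indexed by the $T\in\B_N$ with $m_T=m_{w'}A^{-v}$. They can be ordered so that
all initial unions are closed. The subset indexed by $T$ is a Zariski locally trivial
bundle over $Z_T$ with fiber $\C^{l(T)}$. Consequently, if $m_P=Y_{N,c}$, then
\[
   \qch(M(P))=\sum_{T\in\B_N}t^{2l(T)}z_T(t)\,m_T .
\]
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:base}, $\La(v,w')$ is the subvariety
of $\M=\M(v+v^0,w)$ defined by the equations
\begin{equation}\label{eq:fiber}
   f_j=f_j(x)\qquad(1\le j<k),
\end{equation}
whose right hand sides are nonzero. Each $f_j$ has weight $1$. Hence our
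$\C^*$-action contracts $\M_0(w)$ to the origin, and every point of $\M$ has a limit
as $s\to0$, because $\pi$ is projective.

By \cite{BB}, $\M$ is the union of the attracting sets $Z^+$ of the fixed components
$Z$, and these can be ordered so that initial unions are closed. Locally on $Z$, the
set $Z^+$ is equivariantly the product of $Z$ and the representation
$\bigoplus_{j<j'}\Theta_{jj'}$. All weights of this representation are positive, so a
function of weight $1$ on it is linear. Thus $f_j$ coincides on each fiber of
$Z^+\to Z$ with $df_j$.

By Lemma~\ref{lem:df}, the equations \eqref{eq:fiber} are therefore linear equations in
disjoint sets of variables. They have a solution exactly over the fixed points that are
columns. There they cut out an affine subspace of codimension $k-1$, whose dimension is
$l(T)$ by \eqref{eq:dim}. This proves the first assertions. The formula follows since
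$\La(v,w')$ is smooth and projective, so that its Poincar\'e polynomial equals the
virtual one.
\end{proof}

Now let $P$ be arbitrary. Factor it as $P^1\cdots P^L$, where $m_{P^\nu}$ is a single
variable at a vertex $N_\nu$, in an order such that each pair $(P^\nu,P^{\nu'})$ with
$\nu<\nu'$ satisfies the hypothesis of Theorem~\ref{thm:known}(3). A \emph{tableau} is
an element $T=(T_1,\dots,T_L)$ of $\B(P)=\B_{N_1}\times\dots\times\B_{N_L}$. In
$m_{T_\nu}$ we translate all spectral parameters so that $Y_{N_\nu,c}$ becomes
$m_{P^\nu}$. Put
\begin{gather*}
  m_T=\prod_\nu m_{T_\nu},\qquad z_T=\prod_\nu z_{T_\nu},\qquad
  l(T)=\sum_\nu l(T_\nu),\\
  d(T)=\sum_{\nu<\nu'}d(m_{T_\nu},m_{P^\nu};m_{T_{\nu'}},m_{P^{\nu'}}).
\end{gather*}
The function \eqref{eq:d} is biadditive. Proposition~\ref{prop:fund} and
Theorem~\ref{thm:known}(3) therefore give our main formula.

\begin{Theorem}\label{thm:main}
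For every $\g$ of type $ADE$ and every Drinfeld polynomial $P$,
\[
   \qch(M(P))=\sum_{T\in\B(P)}t^{2d(T)+2l(T)}\,z_T(t)\,m_T .
\]
\end{Theorem}

\begin{Remark}
For $e=1$ the letters, ordered by inclusion, form the chain $1<\dots<n+1$ in type
$A_n$ and the poset $1\prec\dots\prec n,\overline n\prec\dots\prec\overline1$ in type
$D_n$. Our columns are then those of \cite{N3}. In type $D_n$ the statistic $l$ differs
from the one used there on individual tableaux, although the sums agree.
\end{Remark}

\section{Type $E_6$, $E_7$}\label{sec:E67}

For $\g=E_n$ and $e=n$, the recursion \eqref{eq:knit} gives the following degrees $p$
with $J(i,p)\ne0$.
\[
\begin{array}{c|l|l|l}
 i & E_6 & E_7 & E_8\\ \hline
 1 & 4,10 & 5,11 & 6,12,16,22\\
 2 & 3,7 & 4,8,12 & 5,9,13,15,19,23\\
 3 & 3,5,9 & 4,6,10,12 & 5,7,11,13,15,17,21,23\\
 4 & 2,4,6,8 & 3,5,7,9,11,13 & 4,6,8,\dots,24\\
 5 & 1,5,7 & 2,6,8,10,14 & 3,7,9,11,\dots,21,25\\
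 6 & 0,6 & 1,7,9,15 & 2,8,10,12,16,18,20,26\\
 7 & & 0,8,16 & 1,9,11,17,19,27\\
 8 & & & 0,10,18,28
\end{array}
\]
All these spaces are lines, except the plane $J(4,14)$ in type $E_8$.

Each arrow $J(i,p)\to J(j,p-1)$ is injective or surjective. Indeed $J$ is a hammock
\cite{RV}: it is obtained by evaluating the indecomposable representations of a Dynkin
quiver at one vertex, and its arrows come from irreducible morphisms, which are
injective or surjective.

In the rest of this section $\g\neq E_8$; types $A$ and $D$ are allowed. Then $e$ is
minuscule and all nonzero $J(i,p)$ are lines. Let $H$ be the set of $(i,p)$ with
$J(i,p)\neq0$, partially ordered by $(j,p-1)\prec(i,p)$ for $j\sim i$. Letters are the
order ideals of $H$. So each $Z_T$ is a point, and $z_T=1$.

An element of $J$ has nonzero image under $\xi_j$ exactly when the submodule it
generates contains $J(e,r_j)$. The condition on a column is therefore purely
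combinatorial:
\begin{equation}\label{eq:rule}
\begin{minipage}{0.8\textwidth}
for each $j<k$ there is $(i,p)\in K_{j+1}$ with $(i,p)\succeq(e,r_j)$ and
$(i,p-r_j)\notin K_j$.
\end{minipage}
\end{equation}

\begin{Example}
Let $\g=E_6$ and $N=1$, so that $r_1=6$. The elements $\succeq(6,6)$ form the chain
$(6,6),(5,7),(4,8),(3,9),(1,10)$. The numbers of ideals $K_2$ containing exactly
$1,\dots,5$ of them are $5,2,1,1,1$. The numbers of ideals $K_1$ that miss the first,
\dots, fifth element of the shifted chain $(6,0),\dots,(1,4)$ are $1,2,3,5,10$. So
there are $5+4+3+5+10=27$ columns. For $N=2$ we append a letter $K_3\not\subset K_2$
and obtain $50+18+6+5+0=79$ columns, in agreement with the decomposition
$\g\oplus\C$ of this module.
\end{Example}

The letters form the minuscule crystal $\B(\Lambda_e)$ as follows (see \cite{DEKM}).
Let $S_i$ stand for a simple module at the vertex $i$, in any degree. We say that $K$
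has sign $+$ at $i$ if $J/K$ has a submodule $S_i$; its preimage is then
$\tilde f_iK$. We say that $K$ has sign $-$ if it has a quotient $S_i$; the kernel is
then $\tilde e_iK$. These cases exclude each other, and otherwise the sign is $0$.

\begin{Theorem}\label{thm:crystal}
Suppose $\g\ne E_8$. The elements $K_1\otimes\dots\otimes K_k$ given by the columns
for $N$ form a subcrystal of $\B(\Lambda_e)^{\otimes k}$. The crystal
$\B(P)=\B_{N_1}\otimes\dots\otimes\B_{N_L}$ is isomorphic to the crystal of the
restriction of $M(P)$ to $\Uq$. The coefficient of a monomial $m$ in the
$q$--character of $M(P)$ is the number of elements $T$ of this crystal with $m_T=m$.
\end{Theorem}

\begin{proof}
A Kashiwara operator on a tensor product either fixes two adjacent factors or acts on
them as the operator of their own tensor product. So it suffices to show, for an
endomorphism $\xi$ of $J$, that the relation $\xi(K')\subset K$ is constant along the
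$i$-strings of elements $K\otimes K'$. In terms of signs the nontrivial strings are
\[
  (+,+)\to(-,+)\to(-,-),\qquad(+,0)\to(-,0),\qquad(0,+)\to(0,-).
\]
Assume $\xi(K')\subset K$. This persists when $K$ grows or $K'$ shrinks, so two moves
remain to be checked.

If $K$ is replaced by $\tilde e_iK$, then $K'$ does not have sign $-$. Hence the
composite $K'\to K\to K/\tilde e_iK=S_i$ vanishes, and $\xi(K')\subset\tilde e_iK$. If
$K'$ is replaced by $\tilde f_iK'$, then $K$ does not have sign $+$. Hence the map
$S_i=\tilde f_iK'/K'\to J/K$ induced by $\xi$ vanishes, and
$\xi(\tilde f_iK')\subset K$.

Thus $\B(P)$ is a disjoint union of highest weight crystals. Such a crystal is
determined by its character, which is that of $M(P)$ by Theorem~\ref{thm:main} at
$t=1$. The last assertion is the same specialization.
\end{proof}

In particular $\B_N$ is Kashiwara's crystal \cite{K} of the $l$--fundamental module
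with the $0$-arrows removed.

\section{Type $E_8$}\label{sec:E8}

For $i=2,3,5$ let $\ell_i\subset J(4,14)$ be the image of $J(i,15)$. Since
$J(1,14)=J(6,14)=0$, the relations of $\Pi$ show that $\ell_i$ is also the kernel of
$J(4,14)\to J(i,13)$. The three lines are distinct, because $J(4,14)$ embeds in
$\bigoplus_iJ(i,13)$ as the kernel of a linear form with three nonzero coefficients.

A letter is given by its graded dimension together with the subspace $K(4,14)$.
Suppose that this subspace is a line. It is forced to be $\ell_i$ if $K(i,15)\ne0$ or
$K(i,13)=0$ for some $i\in\{2,3,5\}$. Otherwise $K$ is one of the letters
\[
   K_\ell=\ell\oplus\bigoplus_{p<14}J(\,\cdot\,,p),\qquad \ell\in\PP(J(4,14)).
\]
We denote their common graded dimension by $\star$. All other letters are determined
by their graded dimensions. There are $247$ of them, as the corresponding
$l$--fundamental module has dimension $249$.

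The only $\xi_j$ different from the identity is the endomorphism $\xi$ lowering degrees
by $10$, which occurs as $\xi_1$ for $N\le3$. Its kernel is the largest submodule
vanishing at $(8,10)$, and its image is $\langle8,18\rangle$. Both meet $J(4,14)$ in
$\ell_5$. This determines $\xi(K)$ for every letter $K$.

Consider the condition on two adjacent entries of a column. If exactly one of them is
$\star$, the condition excludes no $\ell$, or all $\ell$, or one of the points
$\ell_2,\ell_3,\ell_5$. If both are $\star$ and $\xi_j$ is the identity, it says that
the two lines differ. If both are $\star$ and $\xi_j=\xi$, it fails, since
$\xi(K_\ell)$ lies in degrees $\le4$.

Hence, for $T\in\B_N$, the variety $Z_T$ is a product over the maximal runs of
consecutive $\star$'s in $T$. A run of length $r$ contributes the variety of sequences
of $r$ points of $\PP^1$ in which consecutive points differ, the first point possibly
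avoids a given point $a$, and the last possibly avoids a given point $b$.

\begin{Proposition}
For $\g=E_8$ and $T\in\B_N$, the polynomial $z_T$ is the product over the runs of
$\star$'s of the following factors, where $y=t^2$:
\[
\begin{cases}
 (y+1)\,y^{r-1}&\text{if no point is excluded at either end},\\
 y^r&\text{if a point is excluded at one end only},\\
 (y^{r+1}+(-1)^r)/(y+1)&\text{if both $a$, $b$ are present and }a\ne b,\\
 (y^{r+1}-(-1)^ry)/(y+1)&\text{if both $a$, $b$ are present and }a=b.
\end{cases}
\]
\end{Proposition}

\begin{proof}
In the first two cases the variety is an iterated affine line bundle over $\PP^1$ or
over a point. In the other two let $F_r$ be the factor. The sequences that avoid $a$ at
the start have last point either different from $b$ or equal to $b$. So
$F_r+F_{r-1}=y^r$, with $F_0=1$ for $a\ne b$ and $F_0=0$ for $a=b$. The stated
expressions solve this recursion.
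\end{proof}

At $t=1$ each factor is $0$, $1$ or $2$. So Theorem~\ref{thm:main} gives the ordinary
$q$--character without cancellation in type $E_8$ as well.

\section{Cell decompositions of quiver varieties}

An \emph{affine paving} is a finite partition into locally closed subsets isomorphic to
affine spaces, ordered so that initial unions are closed. The ordinary quiver varieties
and their lagrangian subvarieties are defined like $\M(v,w)$ and $\La(v,w)$, without
the grading by $\Z$.

\begin{Theorem}\label{thm:paving}
Let $\g$ be of type $ADE$. If $\g=E_8$, assume that $W$ vanishes at the vertex $4$.
Then the varieties $\M(v,w)$ and $\La(v,w)$, graded or ordinary, have affine pavings.
\end{Theorem}

\begin{proof}
We first reduce to graded varieties with $\dim W=1$. Consider the product of a maximal
torus of the automorphism group of $W$ with the group $\C^*$ scaling
$(B,\alpha,\beta)$. Its fixed locus in $\M(v,w)$ is a disjoint union of products of
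graded quiver varieties with one dimensional framings, one for each basis vector of $W$.
Take a generic cocharacter with sufficiently large scaling component. It has the same
fixed locus and contracts the affine quotient to the origin. So $\M(v,w)$ is the union
of the attracting sets and $\La(v,w)$ is the union of the repelling sets.

Over an affine subvariety of a fixed component, an attracting or repelling set is
isomorphic to a vector bundle. Indeed its coordinate ring is graded and locally
polynomial, and the projective module of indecomposable elements can be lifted to it.
Over an affine space this bundle is trivial by the Quillen--Suslin theorem. Hence a
paving of the fixed locus gives pavings of $\M(v,w)$ and $\La(v,w)$.

If $\g\ne E_8$, the case $\dim W=1$ is Proposition~\ref{prop:fund}, as each $Z_T$ is a
point.

Let $\g=E_8$ and $N\ne4$. We must pave the variety $X$ of submodules $K\subset J_N$ of
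a given graded dimension; assume that it is nonempty. By the table in \S\ref{sec:E67},
$\dim J_N(8,p)=\dim J_8(N,p)\le1$. So all $K\in X$ have the same part $U$ at the vertex
$8$. Let $K^-$ be the submodule generated by $U$, and let $K^+$ be the largest
submodule whose part at $8$ is $U$. Then $X$ is a variety of submodules of
$Q=K^+/K^-$, which is a module over the preprojective algebra of type $E_7$.

We claim that $Q$ is injective over that algebra. Let $i\neq8$. The minimal projective
resolution of $S_i$ begins with $P_i\to\bigoplus_{j\sim i}P_j\to P_i$, where the $P_j$
are indecomposable projectives. Thus $\Ext^2_\Pi(S_i,K^-)$ embeds in the cokernel of
$\bigoplus_{j\sim i}K^-(j,\,\cdot\,)\to K^-(i,\,\cdot\,)$. This cokernel is zero, since
$K^-$ is generated at $8$. As $J_N$ is injective, we get $\Ext^1_\Pi(S_i,J_N/K^-)=0$.
Moreover $\Hom_\Pi(S_i,J_N/K^+)=0$ by the maximality of $K^+$. The exact sequence
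\[
   0\to Q\to J_N/K^-\to J_N/K^+\to0
\]
now gives $\Ext^1_\Pi(S_i,Q)=0$, which proves the claim.

The varieties of submodules of an injective module are the varieties $\La(v',w')$
\cite{Lu}. Hence $X$ is such a variety of type $E_7$, and these have already been paved.
\end{proof}

\section{Affine types}

Let $\Gamma\subset SL_2(\C)$ be a nontrivial finite subgroup and $R=\C[x,y]$. In this
section modules are graded and $\Gamma$-equivariant, and $\Hom$ and $\Ext$ are taken in
that category. An \emph{ideal} is homogeneous, $\Gamma$-stable and of finite
codimension. By the McKay correspondence (see \cite{GNS}), the varieties of ideals of
$R$ are the graded quiver varieties of the affine diagram of $\Gamma$ with $W$ a line at
the vertex $0$. We use the definition of $\qch$ in \S2 for them. It is the
$t$--analog of the $q$--character of the $l$--fundamental module at the vertex $0$ of
the quantum toroidal algebra.

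Choose a line in $\C^2$ whose stabilizer $C\subset\Gamma$ has maximal order. Let $f$ be
a reduced equation of the union $\Sigma$ of its translates. Put $O=R/(f)$, and let
$S\supset O$ be the ring of regular functions on $\Sigma\setminus\{0\}$. By Euler's
identity,
\[
   u=f_x/y=-f_y/x
\]
is a well defined unit of $S$.

Each graded piece of $S$ is induced from a character of $C$. Suppose that $\Gamma$ is
not binary icosahedral. Then every irreducible representation of $\Gamma$ is
multiplicity free on $C$. This is clear for cyclic and binary dihedral groups. For the
binary tetrahedral and octahedral groups, $C$ has order $6$ and $8$. Their irreducible
representations are twists of $\operatorname{Sym}^r\C^2$ by characters, with $r\le2$
and $r\le3$ respectively, apart from one two dimensional representation of the latter
group, on which a generator of $C$ has eigenvalues $\pm1$. Consequently an ideal of $O$
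is determined by its graded character. These ideals are our letters.

\begin{Definition}
A \emph{wall} is a sequence $T=(K_0,K_1,\dots)$ of ideals of $O$, with $K_j=O$ for
large $j$, such that $uK_{j+1}\not\subset K_j$ for all $j$. Let $v_{i,p}$ be the
multiplicity of the irreducible representation attached to the vertex $i$ in the part
of degree $p$ of $\bigoplus_j\C f^j\otimes O/K_j$. We set
\[
  m_T=Y_{0,0}\prod_{i,p}A_{i,p+1}^{-v_{i,p}},\qquad
  l(T)=\sum_{j<j'}\chi\bigl(K_j,\ \C f^{j'-j}\otimes O/K_{j'}\bigr),
\]
where $\chi=\dim\Hom_R-\dim\Ext^1_R$.
\end{Definition}

Each $K_j$ has depth one, hence projective dimension one over $R$. So $\chi(K_j,-)$ is
the Euler form and depends only on graded characters.

\begin{Lemma}\label{lem:wall}
Let $K\subset O$ and $\mathfrak b\subset R$ be ideals, and let $K'$ be the image of
$\mathfrak b$ in $O$. There is an ideal $\mathfrak a\subset R$ with image $K$ in $O$
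and $(\mathfrak a:f)=\mathfrak b$ if and only if $uK'\not\subset K$. In that case
$\Ext^1_R(K,fR/f\mathfrak b)=0$, and these ideals form a torsor under
$\Hom_R(K,fR/f\mathfrak b)$.
\end{Lemma}

\begin{proof}
The ideals $\mathfrak a$ correspond to the splittings over $K$ of
\[
   0\to fR/f\mathfrak b\to R/f\mathfrak b\to O\to0 .
\]
The obstruction lies in $\Ext^1_R(K,fR/f\mathfrak b)$. Put
$K^{-1}=\{s\in S\mid sK\subset O\}$. If gradings and the $\Gamma$-action are
disregarded, the sequence $0\to fR\to R\to O\to0$ identifies the first extension group
of $K$ by $fR$ with $K^{-1}$, and its own class with $1$. Since $K$ has projective
dimension one, we obtain
\[
   \Ext^1_R(K,fR/f\mathfrak b)=\bigl(K^{-1}/K'K^{-1}\bigr)_0^\Gamma ,
\]
and the obstruction is the class of $1$. Now $S_0^\Gamma=\C$, because $\Gamma$ permutes
the lines of $\Sigma$ transitively. So the obstruction spans this group, and both
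vanish exactly when $1\in K'K^{-1}$.

Let $\tau\colon S\to S_0^\Gamma=\C$ be the projection. The dualizing module of $O$ is
generated by $dx/f_y$. On a line of $\Sigma$ with linear coordinate $z$, this form is
$-u^{-1}dz/z$. Residue duality \cite[Ch.~IV]{Se} therefore says that $O$ is its own
orthogonal complement for the nondegenerate pairing $(s,s')=\tau(u^{-1}ss')$. Hence
$K^{-1}=K^\perp$. As $K'K^{-1}$ is graded and $\Gamma$-stable, it contains $1$ if and
only if $\tau(K'K^{-1})=(uK',K^\perp)$ is nonzero. This means $uK'\not\subset K$.
\end{proof}

\begin{Theorem}\label{thm:affine}
Suppose that $\Gamma$ is not binary icosahedral. For an ideal $\mathfrak a\subset R$
let $K_j$ be the image of $(\mathfrak a:f^j)$ in $O$. Then $(K_0,K_1,\dots)$ is a wall,
and the ideals with a given wall $T$ form an affine space of dimension $l(T)$. Hence
\[
   \qch(M(P))=\sum_{T\ \mathrm{wall}}t^{2l(T)}m_T\qquad\text{for }m_P=Y_{0,0},
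\]
and $\operatorname{Hilb}^n(\C^2)^\Gamma$ has an affine paving for every $n$.
\end{Theorem}

\begin{proof}
Put $\mathfrak a_j=(\mathfrak a:f^j)$. Then $\mathfrak a_{j+1}=(\mathfrak a_j:f)$, so
the sequence is a wall by Lemma~\ref{lem:wall}. Fixing the wall amounts to fixing the
ranks of the powers of $f$ on the graded isotypic components of $R/\mathfrak a$. So the
ideals with a given wall form a locally closed set, on which $\mathfrak a_1$ depends
algebraically on $\mathfrak a$. If these sets are ordered by the sum of the ranks,
their initial unions are closed.

We argue by induction on the number of $j$ with $K_j\ne O$. If there is none, then
$\mathfrak a=R$. Otherwise the ideals $\mathfrak b$ with wall $(K_1,K_2,\dots)$ form an
affine space. Apply $\Hom_R(-,fR/f\mathfrak b)$ to a two term free resolution of $K_0$.
This gives a map of vector bundles on that affine space, which is surjective by
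Lemma~\ref{lem:wall}. The ideals with wall $T$ form a torsor under its kernel, and
hence an affine space.

The kernel has rank $\chi(K_0,fR/f\mathfrak b)$. The module $fR/f\mathfrak b$ has a
filtration with quotients $\C f^{j}\otimes O/K_j$ $(j\ge1)$. So the total dimension is
$l(T)$.

Finally, $\operatorname{Hilb}^n(\C^2)^\Gamma$ is smooth, each of its points has a limit
under dilations, and the fixed points are the homogeneous ideals. The paving extends as
in the proof of Theorem~\ref{thm:paving}.
\end{proof}

\end{document}
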